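\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1.}}

\begin{document}

\title[The revised Enskog equation with specular BC]{The revised Enskog equation with specular boundary condition at arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global well-posedness near equilibrium, and exponential convergence, for the revised Enskog equation of a dense hard-sphere gas in a smooth convex container with specular walls. The pair correlation is the exact one, the equilibrium is not spatially uniform, and its density may take any value below close packing. The proof extends the triple iteration of Kim and Lee to collisions between particles at different positions.
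\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Boltzmann equation describes hard spheres only when they fill a negligible part of their container. In a dense gas the centers of two colliding spheres are a diameter $\sigma>0$ apart, and the excluded volume changes the collision rate. Enskog built both effects into a kinetic equation. Its thermodynamically consistent form, due to van Beijeren and Ernst \cite{vBE}, is \textit{the revised Enskog equation}
\begin{equation}\label{enskog}
\p_tF+v\cdot\nabla_xF=Q(F),\qquad F(0,x,v)=F_0(x,v).
\end{equation}
Here $v\in\R^3$, and $x$ ranges over the region $\Om\subset\R^3$ available to the centers. The collision operator is
\begin{equation}\label{Q}
Q(F)=\sigma^2\iint g[\rho_F](x,y)\big\{b_-F(x,v')F(y,v_*')-b_+F(x,v)F(y,v_*)\big\}\dd\omega\dd v_*,
\end{equation}
where $\rho_F=\int F\dd v$, $b_\pm=\max(\pm b,0)$, and
\[
y=x+\sigma\omega,\qquad b=(v-v_*)\cdot\omega,\qquad v'=v-b\omega,\qquad v_*'=v_*+b\omega .
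\]
Integrals in $\omega$ run over $\{\omega\in\Sp: y\in\Om\}$ unless stated otherwise.

The factor $g[\rho]$ is the \textit{pair correlation} of the hard-sphere Gibbs state whose one-particle density is $\rho$. For an \textit{activity} $\zeta$ with $\log\zeta\in L^\infty(\Om)$, and for $k\ge0$, put
\[
\Xi_\zeta(x_1,\dots,x_k)=\sum_{n\ge0}\frac1{n!}\int_{\Om^n}\prod_{i<j}\mathbf 1_{|y_i-y_j|>\sigma}\prod_{i,l}\mathbf 1_{|y_i-x_l|>\sigma}\prod_i\zeta(y_i)\dd y_i .
\]
The sum is finite because $\Om$ is bounded. We write $\Xi_\zeta$ when $k=0$, and $p_k=p_k[\zeta]=\Xi_\zeta(x_1,\dots,x_k)/\Xi_\zeta$. Then
\begin{equation}\label{g}
g[\rho](x,y)=\frac{p_2(x,y)}{p_1(x)p_1(y)},\qquad\text{where $\zeta$ is determined by }\ \rho=\zeta\,p_1[\zeta].
\end{equation}
Lemma \ref{lem:inverse} shows that this makes sense for all densities that we meet. At low density, (\ref{g}) is the sum of the Mayer series used in \cite{vBE}. The inverse problem $\rho\mapsto\zeta$ is studied in general in \cite{CCL,JKT}.

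At the wall we impose \textit{specular reflection}. With $n(x)$ the outward normal,
\begin{equation}\label{specular}
F(t,x,v)=F(t,x,v-2(n(x)\cdot v)n(x))\qquad\text{for }x\in\p\Om .
\end{equation}
Let $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. Each constant activity $\zeta_0>0$ gives an equilibrium \cite{vB},
\begin{equation}\label{muE}
\mu_E(x,v)=\rho_E(x)\mu(v),\qquad \rho_E=\zeta_0\,p_1[\zeta_0].
\end{equation}
Other temperatures follow by rescaling $t$ and $v$. As $\zeta_0$ runs from $0$ to $\infty$, the mass of $\mu_E$ takes every value between zero and the close-packing number, that is, the largest $n$ which contributes to $\Xi_{\zeta_0}$.

R\'esibois \cite{Res} found an $H$-theorem for (\ref{enskog}). Maynar, Garc\'ia de Soria and Brey \cite{MGB} extended it, formally, to a gas between hard walls. It predicts relaxation to equilibrium, but the rigorous theory has not reached this prediction. Global solutions are known near vacuum in the whole space \cite{TB}. Large $L^1$ solutions have been constructed when $g$ is replaced by a constant, by Arkeryd and Cercignani \cite{AC} and, in bounded domains, by Heintz \cite{He}. Polewczak \cite{Po} treated the revised equation in $\R^3$ under an additional condition on the behavior of the factor at large density. See the monograph \cite{BLPT} for an account of this theory. To our knowledge, no global stability theorem for a nonzero equilibrium was available for the true factor (\ref{g}), with or without walls. We prove one in this paper, with no restriction on the density.

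Let us also recall the dilute case. Guo \cite{Guo} proved the stability of the Maxwellian for the Boltzmann equation with (\ref{specular}) in analytic convex domains. Kim and Lee \cite{KL} removed the analyticity by a triple iteration of the Duhamel formula, and their idea is our starting point. It has since been applied to some non-convex domains \cite{KL2,KKL}. In these works the two colliding particles occupy the same point and the collision operator is quadratic. Both properties fail for (\ref{Q}).

We assume throughout that
\begin{equation}\label{domain}
\begin{gathered}
\Om=\{\Theta<0\}\ \text{is bounded and nonempty},\quad \Theta\in C^3(\R^3),\quad \nabla^2\Theta>0,\\
\text{and the principal curvatures of }\p\Om\text{ are smaller than }1/\sigma .
\end{gathered}
\end{equation}
Let $\mathcal R$ be the space of rigid velocity fields $u(x)=m+\varpi\times x$ tangent to $\p\Om$. It is trivial unless $\Om$ has an axis of symmetry. Mass, energy and angular momentum are the integrals of $F$ against
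\[
\N=\mathrm{span}\{1,\ |v|^2,\ u(x)\cdot v\ :\ u\in\mathcal R\}.
\]
The equilibria near $\mu_E$ are indexed by small $\psi\in\N$:
\begin{equation}\label{mupsi}
\mu_\psi=\xi_\psi\,p_1[\zeta_\psi],\qquad \xi_\psi=\zeta_0e^{\psi}\mu,\qquad \zeta_\psi=\int\xi_\psi\dd v .
\end{equation}

We use the weight $w(v)=e^{3|v|^2/8}$, the space $X=\{f: wf\in L^\infty(\Om\times\R^3)\}$, and the norms
\[
\|f\|=\|wf\|_\infty,\qquad \|f\|_*=\|\vv^{-1}wf\|_\infty,\qquad \|f\|_2^2=\iint f^2\mu^{-1}\dd x\dd v,
\]
where $\vv=(1+|v|^2)^{1/2}$. We write $f\perp\N$ if $\iint f\psi=0$ for all $\psi\in\N$. Solutions are \textit{mild}: along almost every billiard trajectory they are absolutely continuous and solve the equation. This includes the boundary condition (\ref{specular}).

Our main result is the following.

\begin{theorem}\label{thm:main}
Assume (\ref{domain}), and let $\zeta_0>0$ be arbitrary. There are positive constants $\varepsilon_0,\varepsilon_1,\lambda,C$ with the following property. If $F_0\ge0$ and $\varepsilon:=\|F_0-\mu_E\|\le\varepsilon_0$, then (\ref{enskog}), (\ref{specular}) has a global solution $F\ge0$. It is the only solution with $\sup_t\|F(t)-\mu_E\|\le\varepsilon_1$, and $F(t)-F_0\perp\N$ for all $t$.

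Moreover, there is $\psi\in\N$ with $|\psi|\le C\varepsilon$ and $F_0-\mu_\psi\perp\N$, and
\begin{equation}\label{decay}
\|F(t)-\mu_\psi\|\le Ce^{-\lambda t}\,\|F_0-\mu_E\|\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

The derivative of $Q$ at $\mu_E$ is $Lf=Kf-\nu f$. With $g_E=g[\rho_E]$, and $\delta g$ the derivative of $g$ at $\rho_E$ in the direction $\rho_f$,
\begin{align}
\nu(x,v)&=\sigma^2\iint g_E\,b_+\,\mu_E(y,v_*)\dd\omega\dd v_*,\label{nu}\\
Kf(x,v)&=\sigma^2\iint\Big\{g_Eb_-f(x,v')\mu_E(y,v_*')+g_Eb_-\mu_E(x,v')f(y,v_*')\label{K}\\
&\qquad-g_Eb_+\mu_E(x,v)f(y,v_*)-b\,\delta g\,\mu_E(x,v)\mu_E(y,v_*)\Big\}\dd\omega\dd v_* .\notag
\end{align}
Theorem \ref{thm:main} rests on the decay of the linear problem
\begin{equation}\label{linear}
\p_tf+v\cdot\nabla_xf=Lf,\qquad f\text{ satisfies (\ref{specular})}.
\end{equation}

\begin{theorem}\label{thm:linear}
Assume (\ref{domain}) and let $\zeta_0>0$. There are $C,\lambda_0>0$ such that the solution of (\ref{linear}) with datum $f_0\in X$, $f_0\perp\N$, satisfies $\|f(t)\|\le Ce^{-\lambda_0t}\|f_0\|$.
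\end{theorem}

The constants depend on $\Om$, $\sigma$ and $\zeta_0$, and our proof gives no value for them. In particular we claim no uniformity as the container grows, where one expects freezing at high density. The equilibrium is never spatially uniform, since (\ref{BGYE}) below gives $n\cdot\nabla\rho_E>0$ on $\p\Om$.

We now describe the proof.

\subsection{The $L^2$--$L^\infty$ bootstrap}
Following Vidav \cite{Vi} and Guo \cite{Guo}, we insert the Duhamel formula into itself. This expresses $f(t,x,v)$ as an average over backward paths made of billiard flights and collisional jumps. If the endpoint of the path depends with full rank on the collision parameters, a change of variables bounds the average by an $L^2$ norm. We take two principles from \cite{KL}. On each flight the relevant Jacobian is a polynomial in time, so it suffices to show that this polynomial is not zero. Any rank that is still missing can be supplied by one more iteration.

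\textit{Flights.} Along a specular trajectory, $\det\p X/\p v$ is a polynomial of degree at most three between bounces. It does not vanish identically, because the position and velocity variations satisfy a symmetry relation (Lemma \ref{lem:poly}). This is the classical Lagrangian property of a pencil of rays. For smooth flows, the symplectic structure was exploited in this way by Asano \cite{As} and Kim \cite{Kim}.

\textit{The exchange term.} The second term of (\ref{K}) is the new difficulty. It evaluates $f$ on the four-dimensional set
\[
\{(x+\sigma\omega,u):\ \omega\in\Sp,\ (u-v)\cdot\omega=0\}.
\]
So it is not a velocity average at any point of $\Om$, and the usual change of variables is not available after it. We compute the conormal space of this set. The result is that an exchange jump gives full rank whenever it follows another jump and a flight, while any other jump prepares full rank for the next one. Three jumps therefore suffice in every order (Theorem \ref{thm:triple}).

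\textit{Damping at the wall.} A fast particle about to hit the wall has no partner in front of it, and $\inf\nu=0$. However, the odd part of $\nu$ is a derivative along the flow, so the usual damping holds after integration in time (Lemma \ref{lem:damping}).

\subsection{The $L^2$ bound}
The operator $L$ is not symmetric, and its three-body term $\delta g$ is not small at high density. Both difficulties disappear when the activity is taken as the unknown. Define
\[
\Pi\phi(x)=\int_\Om\big(g_E(x,y)\mathbf 1_{|x-y|>\sigma}-1\big)\rho_E(y)\phi(y)\dd y,\qquad \bar\varphi=\int\mu\varphi\dd v,
\]
and represent a perturbation as
\begin{equation}\label{phi}
f=\mu_E(\varphi+\Pi\bar\varphi),\qquad \mathcal H(f):=\iint f\varphi\dd x\dd v .
\end{equation}
The quadratic form $\mathcal H$ is a variance under the Gibbs measure. For this reason it is equivalent to $\|f\|_2^2$ at every density. Set $\rho_2=\zeta_0^2p_2[\zeta_0]$ and
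\[
\begin{gathered}
S=\varphi(x,v)+\varphi(y,v_*),\qquad S'=\varphi(x,v')+\varphi(y,v_*'),\\
\dd m=\sigma^2\rho_2(x,y)\mu(v)\mu(v_*)\dd\omega\dd v_*\dd v\dd x .
\end{gathered}
\]

\begin{proposition}\label{prop:H}
Let $f$ be a real solution of (\ref{linear}), bounded in $X$ on $[0,T]$. Then
\begin{equation}\label{H}
\mathcal H(f(T))+\frac12\int_0^T\!\!\int b_-(S'-S)^2\dd m\dd t=\mathcal H(f(0)).
\end{equation}
If $f(0)\perp\N$ and $\mathcal H(f(T))=\mathcal H(f(0))$, with $T>0$, then $f=0$.
\end{proposition}

The identity (\ref{H}) is the quadratic part of the $H$-theorem of \cite{Res,MGB}. The use of the equilibrium covariance as a scalar product goes back to \cite{LPS}. We need no quantitative coercivity. The bootstrap reduces exponential decay to the absence of undamped eigenfunctions, and Proposition \ref{prop:H} excludes them.

\section{The pair correlation and the equilibria}

From now on $C$ and $c$ denote positive constants depending on $\Om,\sigma,\zeta_0$. We write $\delta$ in front of a quantity for its first variation.

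\begin{lemma}\label{lem:geometry}
For each $x\in\bar\Om$, the set $\{\omega:x+\sigma\omega\in\p\Om\}$ has zero area, and $\{\omega:x+\sigma\omega\in\Om\}$ has area at least $c$.
\end{lemma}

\begin{proof}
The first and second derivatives of $\omega\mapsto\Theta(x+\sigma\omega)$ vanish almost everywhere on its zero set. At such a point $\p\Om$ has second order contact with a sphere of radius $\sigma$, which (\ref{domain}) forbids. This proves the first claim.

Let $d$ be the largest distance from $x$ to a point of $\bar\Om$. At a farthest point the principal curvatures are at least $1/d$, so $d>\sigma$. Since $\Om$ is connected, the second set is open and nonempty. Its area is lower semicontinuous in $x$, hence bounded below on $\bar\Om$.
\end{proof}

The functions $\Xi_\zeta(x_1,\dots,x_k)$ are polynomials in $\zeta$, and $1/\Xi_\zeta\le p_k\le1$. Differentiating the series gives
\begin{equation}\label{variation}
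\delta\Xi_\zeta(x_1,\dots,x_k)=\int_\Om\delta\zeta(y)\prod_l\mathbf 1_{|y-x_l|>\sigma}\ \Xi_\zeta(x_1,\dots,x_k,y)\dd y .
\end{equation}
The next lemma is the first equation of the Born--Green--Yvon hierarchy.

\begin{lemma}\label{lem:BGY}
The functions $p_k[\zeta]$ are Lipschitz, and for almost every $x$,
\begin{equation}\label{BGY}
\nabla p_1(x)=-\sigma^2\int\omega\,\zeta(y)\,p_2(x,y)\dd\omega .
\end{equation}
If $\zeta$ is continuous on $\bar\Om$, then $p_1\in C^1(\bar\Om)$. In particular,
\begin{equation}\label{BGYE}
\nabla\rho_E(x)=-\sigma^2\int\omega\,\rho_2(x,y)\dd\omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Xi^D$ be the series $\Xi_\zeta$ with all points $y_i$ excluded from a set $D$. Let $B_x$ be the ball of radius $\sigma$ about $x$, so that $\Xi_\zeta(x)=\Xi^{B_x}$. Clearly $|\Xi^D-\Xi^{D'}|\le C|D\triangle D'|$, which gives the Lipschitz bounds.

For $D\subset D'$, sort the configurations by their number of points in $D'\setminus D$. This gives
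\[
\Xi^D-\Xi^{D'}=\int_{\Om\cap D'\setminus D}\zeta(y)\,\Xi^{D'\cup B_y}\dd y+O(|D'\setminus D|^2).
\]
Take $D'=B_x\cup B_{x+h}$ and let $D$ be each of the two balls in turn. Subtracting,
\[
\Xi_\zeta(x+h)-\Xi_\zeta(x)=\int_\Om(\mathbf 1_{B_x}-\mathbf 1_{B_{x+h}})(y)\,\zeta(y)\,\Xi_\zeta(x,y)\dd y+O(|h|^2).
\]
For bounded $\Phi$, the integral of $(\mathbf 1_{B_x}-\mathbf 1_{B_{x+h}})\Phi$ equals $-\sigma^2\int_0^1\int_{\Sp}(h\cdot\omega)\Phi(x+sh+\sigma\omega)\dd\omega\dd s$. Dividing by $|h|$ and passing to the limit in $L^1_{\rm loc}$, we obtain (\ref{BGY}). For continuous $\zeta$ the right side of (\ref{BGY}) is continuous, by Lemma \ref{lem:geometry}.
\end{proof}

\begin{lemma}\label{lem:inverse}
(i) The map $\zeta\mapsto\zeta p_1[\zeta]$ is one-to-one on $\{\log\zeta\in L^\infty\}$.

(ii) The operator $I+\Pi$ is symmetric and coercive on $L^2(\rho_E\dd x)$. It is invertible on $L^p(\Om)$ for $1\le p\le\infty$.

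(iii) The map $\rho\mapsto g[\rho]\in C(\bar\Om\times\bar\Om)$ is analytic near $\rho_E$ in $L^\infty(\Om)$. Its values are positive and symmetric. At $\rho_E$ we have $\sup|\delta g|\le C\|\delta\rho\|_{L^1}$.
\end{lemma}

\begin{proof}
The terms of $\Xi_\zeta$, divided by $\Xi_\zeta$, define a probability measure on configurations. For bounded $\phi$, the first derivative of $s\mapsto\log\Xi_{\zeta e^{s\phi}}$ at $0$ is $\int\rho\phi$, by (\ref{variation}). The second derivative is the variance of $\sum_i\phi(y_i)$. Keeping only the configurations with $n\le1$, we see that this variance is at least
\begin{equation}\label{variance}
\frac1{\Xi_\zeta}\min_{r\in\R}\Big\{r^2+\int_\Om\zeta(\phi-r)^2\Big\}\ \ge\ c_\zeta\|\phi\|_{L^2}^2 .
\end{equation}
If $\zeta$ and $\zeta e^\phi$ have the same density, the first derivatives at $s=0$ and $s=1$ agree. By strict convexity $\phi=0$, which proves (i).

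By (\ref{variation}), the variation $\delta\zeta=\zeta_0\phi$ at $\zeta_0$ gives
\begin{equation}\label{deltap}
\delta p_1=p_1\Pi\phi,\qquad \delta\rho=\rho_E(I+\Pi)\phi,\qquad \sup|\delta p_k|\le C\|\phi\|_{L^1}.
\end{equation}
So the variance equals $\int\rho_E\phi(I+\Pi)\phi$, and (\ref{variance}) gives coercivity and invertibility on $L^2$. The kernel of $\Pi$ is bounded, and $(I+\Pi)^{-1}=I-\Pi+\Pi(I+\Pi)^{-1}\Pi$. This proves (ii). Statement (iii) follows from the analytic inverse function theorem in $L^\infty$, together with (\ref{g}) and (\ref{deltap}).
\end{proof}

By (ii), formula (\ref{phi}) determines $\varphi$ from $f$, through $\bar\varphi=(I+\Pi)^{-1}(\rho_f/\rho_E)$. Moreover
\begin{equation}\label{equiv}
\mathcal H(f)=\iint\mu_E(\varphi-\bar\varphi)^2+\int\rho_E\,\bar\varphi(I+\Pi)\bar\varphi,\qquad c\|f\|_2^2\le\mathcal H(f)\le C\|f\|_2^2 .
\end{equation}

The operator $Q$ is trilinear in $(g,F,F)$, and $w(v)w(v_*)=w(v')w(v_*')$. Hence $Q$ is analytic from a neighborhood of $\mu_E$ in $X$ to the space with norm $\|\cdot\|_*$. Put $\Gamma(f)=Q(\mu_E+f)-Q(\mu_E)-Lf$. For small $f_1,f_2$ we obtain
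\begin{equation}\label{Gamma}
\|\Gamma(f_1)-\Gamma(f_2)\|_*\le C(\|f_1\|+\|f_2\|)\,\|f_1-f_2\| .
\end{equation}

We shall use two changes of variables with unit Jacobian. The \textit{collision} $(v,v_*)\mapsto(v',v_*')$ reverses the sign of $b$. The \textit{swap} $(x,v,v_*,\omega)\mapsto(y,v_*,v,-\omega)$ preserves $b$. Both preserve $\dd m$.

\begin{lemma}\label{lem:equilibria}
(i) For $F$ near $\mu_E$ we have $\int Q(F)\dd v=0$ and $Q(F)\perp\N$. The same holds for $Lf$ and $\Gamma(f)$.

(ii) For small $\psi\in\N$, the function $\mu_\psi$ is a stationary solution of (\ref{enskog}), (\ref{specular}).

(iii) If $\|F_0-\mu_E\|$ is small, there is $\psi\in\N$ with $F_0-\mu_\psi\perp\N$ and $|\psi|+\|\mu_\psi-\mu_E\|\le C\|F_0-\mu_E\|$.
\end{lemma}

\begin{proof}
(i) The collision gives $\int Q(F)\dd v=0$. Using the swap as well, we find that $\iint Q(F)\psi$ is the integral of $\frac12\sigma^2gb_+F(x,v)F(y,v_*)$ against
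\[
\psi(x,v')+\psi(y,v_*')-\psi(x,v)-\psi(y,v_*).
\]
This vanishes for $\psi\in\N$, because $(u(x)-u(y))\cdot\omega=0$ for a rigid field $u$. Differentiation at $\mu_E$ gives the statement for $L$, and then for $\Gamma$.

(ii) Write $\xi=\xi_\psi$ and $\zeta=\zeta_\psi$. Then $v\cdot\nabla_x\xi=0$, the function $\xi$ satisfies (\ref{specular}), and its mean velocity $U$ belongs to $\mathcal R$. Also $g\,\mu_\psi(x,v)\mu_\psi(y,v_*)=p_2\,\xi(x,v)\xi(y,v_*)$, and this product is invariant under the collision. By (\ref{BGY}),
\[
Q(\mu_\psi)=-\sigma^2\xi\int\zeta(y)\,p_2\,(v-U(y))\cdot\omega\dd\omega=\xi\,(v-U(x))\cdot\nabla p_1 .
\]
The rigid motions generated by $U$ preserve $\Om$ and $\zeta$, hence $p_1$. Thus $U\cdot\nabla p_1=0$, and $Q(\mu_\psi)=v\cdot\nabla_x\mu_\psi$.

(iii) The map $\psi\mapsto\mu_\psi\in X$ is smooth near $0$. By (\ref{deltap}) its derivative at $0$ is $\psi\mapsto\mu_E(\psi+\Pi\bar\psi)$. By (\ref{equiv}), pairing this derivative with $\N$ gives a positive definite form on $\N$. The inverse function theorem applies to the moments of $\mu_\psi$.
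\end{proof}

\section{Specular trajectories}

\begin{definition}
A point $z=(x,v)\in\bar\Om\times\R^3$ is \textit{non-grazing} if $v\ne0$ and either $x\in\Om$ or $v\cdot n(x)\ne0$. Its billiard trajectory is $Z_\tau z=(X_\tau,V_\tau)$, $\tau\in\R$. If $x\in\p\Om$ and the motion starts outward, it is reflected at once.
\end{definition}

It is standard that $Z_\tau$ preserves Lebesgue measure and $|v|$. The elements of $\N$ are constant along trajectories.

\begin{lemma}\label{lem:flow}
A non-grazing trajectory has finitely many bounces in bounded time, and all are transversal. Suppose that $\tau\ne0$ is not a bounce time of $z$. Then, near $(\tau,z)$, the flow is the restriction to $\R\times\bar\Om\times\R^3$ of a $C^2$ map defined on an open subset of $\R^7$, and $D_zZ_\tau$ is invertible.
\end{lemma}

\begin{proof}
We recall Guo's velocity lemma \cite{Guo}. The quantity
\[
\alpha=(V\cdot\nabla\Theta)^2-2\Theta\,V\cdot\nabla^2\Theta\,V
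\]
is positive at non-grazing points and is unchanged by a reflection. During a flight, $|\dot\alpha|=2|\Theta|\,|\nabla^3\Theta(V,V,V)|\le C|v|\alpha$. So the normal velocities at the bounces are bounded below on bounded time intervals. By Taylor's formula for $\Theta$, so are the flight times between bounces.

By the implicit function theorem, each transversal bounce time is a smooth function of the data. The passage across a bounce is a local $C^2$ diffeomorphism, since it can be reversed. A bounce at time zero is treated in the same way, by allowing the first flight time to have either sign.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $(x,v)$ be non-grazing. Between consecutive bounces, $\tau\mapsto\det\p_vX_\tau$ is a nonzero polynomial. In particular, it vanishes for only finitely many $\tau$ in each bounded interval.
\end{lemma}

\begin{proof}
Let $\p=\p/\p v_l$. During a flight, $\frac{d}{d\tau}(V\cdot\p X)=V\cdot\p V=v_l$. Consider a bounce at time $t^k$ and position $x^k$. The one-sided limits satisfy $\p X^\pm=\p x^k-V^\pm\p t^k$. Since $|V^+|=|V^-|$, the jump of $V\cdot\p X$ is $(V^+-V^-)\cdot\p x^k$. This is zero, because the first factor is normal to $\p\Om$ and the second is tangent. Hence
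\[
V_\tau\cdot\p_{v_l}X_\tau=\tau v_l .
\]
Fix $\tau$ inside a flight and put $A=\p_vX_\tau$, $B=\p_vV_\tau$. Differentiating the identity once more in $v$ shows that $A^TB$ is symmetric. Therefore
\[
(A+iB)^*(A+iB)=A^TA+B^TB .
\]
This matrix is positive definite, since $D_zZ_\tau$ is invertible. On the same flight $\p_vX_{\tau+s}=A+sB$, and the polynomial $\det(A+sB)$ does not vanish at $s=i$.
\end{proof}

The damped transport semigroup is
\[
G(t)f(z)=\exp\Big(-\int_0^t\nu(Z_{-\tau}z)\dd\tau\Big)f(Z_{-t}z).
\]
We set it equal to zero on the null set of grazing points.

\begin{lemma}\label{lem:damping}
There is $\nu_0>0$ such that, for all non-grazing $z$ and all $t\ge0$,
\begin{equation}\label{damping}
\exp\Big(-\int_0^t\nu(Z_{-\tau}z)\dd\tau\Big)\le Ce^{-\nu_0\vv t}.
\end{equation}
\end{lemma}

\begin{proof}
Write $b_+=\frac12(|b|+b)$ in (\ref{nu}). By (\ref{BGYE}),
\[
\nu=\frac{\sigma^2}{2\rho_E(x)}\iint\rho_2\,|b|\,\mu(v_*)\dd\omega\dd v_*-\frac12v\cdot\nabla\log\rho_E .
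\]
We have $\int|b|\mu(v_*)\dd v_*\ge c(1+|v\cdot\omega|)$ and $\rho_2\ge c$. By Lemma \ref{lem:geometry}, the first term is at least $\nu_0\vv$. The integral of the second term along a trajectory is bounded by the oscillation of $\log\rho_E$.
\end{proof}

\section{Transversality of three successive collisions}

The four terms of (\ref{K}) are associated with four \textit{jumps}. For $z=(x,v)$ and $a=(\omega,v_*)\in\Sp\times\R^3$, let
\[
J_1(z,a)=(x,v'),\qquad J_2(z,a)=(y,v_*'),\qquad J_3(z,a)=(y,v_*).
\]
For $a=(y,v_*)\in\bar\Om\times\R^3$, let $J_4(z,a)=a$. We denote by $A_i^R$ the compact set of parameters of type $i$ with $|v_*|\le R$.

In this section functions are bounded Borel representatives, extended by zero for $x\notin\bar\Om$, and suprema are taken over all points. This is harmless. By the collision change of variables and the invariance of Lebesgue measure, changing $f$ on a null set changes $Kf$ and $G(t)f$ only on null sets.

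\begin{lemma}\label{lem:K}
We have $w|Kf|\le C\vv^{-1}\|f\|$. The same bound holds if each of the four terms of (\ref{K}) is replaced by its absolute value. Moreover, for each $\kappa>0$ there are $R$ and $C_\kappa$ such that
\begin{equation}\label{truncate}
w|Kf|(z)\le\kappa\|f\|+C_\kappa\mathbf 1_{|v|\le R}\sum_{i=1}^4\int_{A_i^R}|wf|(J_i(z,a))\dd a .
\end{equation}
\end{lemma}

\begin{proof}
We use $w(v)w(v_*)=w(v')w(v_*')$, the bound $w\mu\le e^{-|v|^2/8}$, and Lemma \ref{lem:inverse}(iii) for the last term. They give $w|Kf|(z)\le C\sum_i\int k_i\,|wf|(J_i(z,a))\dd a$, where
\[
k_1=\frac{|b|e^{-|v_*'|^2/8}}{w(v_*)},\qquad k_2=\frac{|b|e^{-|v'|^2/8}}{w(v_*)},\qquad k_3=k_4=\frac{\vv\langle v_*\rangle e^{-|v|^2/8}}{w(v_*)} .
\]
Now $|v_*'|^2\ge(v\cdot\omega)^2$ and $|v'|^2\ge|v\times\omega|^2$, while $|b|\le|v\cdot\omega|+|v_*|$. Also
\[
\int_{\Sp}(1+|v\cdot\omega|)e^{-(v\cdot\omega)^2/8}\dd\omega\le\frac C{\vv},\qquad\int_{\Sp}e^{-|v\times\omega|^2/8}\dd\omega\le\frac C{\vv^2}.
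\]
Thus $\int k_i\dd a\le C\vv^{-1}$, which proves the first claims. It also gives (\ref{truncate}) for large $|v|$. For bounded $|v|$ we have $k_i\le C\langle v_*\rangle/w(v_*)$, so large $v_*$ may be discarded as well.
\end{proof}

Let $\V=\{0\}\times\R^3$ be the space of pure velocity variations. We call a subspace $W\subset\R^3\times\R^3$ \textit{thick} if $\dim W\ge3$ and $W\ne\V$. We call it \textit{spanning} if its projection on the first factor is onto. Spanning subspaces are thick.

If $W$ is a space of variations of $z$, the variations available after a jump form the space
\[
W^+=D_zJ_i(z,a)\,W+\operatorname{Im}D_aJ_i(z,a).
\]

\begin{lemma}\label{lem:rank}
Fix $z$ and $W$. For almost every $a$ the following hold.

(i) $\operatorname{Im}D_aJ_i$ contains $\V$ if $i\ne2$, and has dimension four if $i=2$.

(ii) If $i=2$ and $W$ is thick, then $W^+=\R^6$.

(iii) If $W$ is spanning, then $W^+=\R^6$ for every $i$.
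\end{lemma}

\begin{proof}
\step1 Statement (i) is clear for $i=3,4$. For $i=1$, varying $v_*$ moves $v'=v-b\omega$ in the direction $\omega$. Varying $\omega$ gives the two other directions whenever $b\ne0$.

For $i=2$, let $\eta=v_*'-v$. This is the projection of $v_*-v$ on $\omega^\perp$. Differentiating $y=x+\sigma\omega$ and $v_*'=v_*+b\omega$, we find
\begin{equation}\label{image}
\operatorname{Im}D_aJ_2=\{(\sigma\theta,\,r):\ \theta\perp\omega,\ \ r\cdot\omega=-\eta\cdot\theta\}.
\end{equation}
This proves (i).

\step2 The orthogonal complement of (\ref{image}) is the plane
\[
P(\omega,\eta)=\mathrm{span}\{(\omega,0),\ (\eta/\sigma,\omega)\}.
\]
The matrix $D_zJ_2$ is the orthogonal projection $\mathrm{diag}(I,\omega\otimes\omega)$, which fixes this plane. Hence $W^+=\R^6$ exactly when $W^\perp\cap P(\omega,\eta)=\{0\}$.

Suppose that $W$ is thick. Let $W_0=\{k:(k,0)\in W^\perp\}$, and let $W_1$ be the projection of $W^\perp$ on the second factor. Then $\dim W_0+\dim W_1\le3$. Also $W_0\ne\R^3$, since otherwise $W=\V$. So $\omega\notin W_0$ for almost every $\omega$.

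For such $\omega$, a nonzero element of $W^\perp\cap P$ can be normalized to the form $(s\omega+\eta/\sigma,\omega)$. In particular $\omega\in W_1$. If $W_1\ne\R^3$, this fails for almost every $\omega$. If $W_1=\R^3$, then $W_0=\{0\}$, so there is exactly one $k$ with $(k,\omega)\in W^\perp$. The equation $k=s\omega+\eta/\sigma$ then determines $\eta$. For fixed $\omega$, this excludes only a null set of $v_*$. Statement (ii) follows.

\step3 For $i=2$, statement (iii) follows from (ii), and for $i=4$ it is trivial. For $i=1,3$, the map $D_zJ_i$ does not change the position component. So $W^+$ is spanning, and by (i) it contains $\V$.
\end{proof}

Fix types $i,j,k\in\{1,2,3,4\}$. For $\tau=(\tau_1,\tau_2)$ and $a=(a_1,a_2,a_3)$, consider the path
\[
z_1=J_i(z,a_1),\qquad z_2=J_j(Z_{-\tau_1}z_1,a_2),\qquad \Psi(z;\tau,a)=J_k(Z_{-\tau_2}z_2,a_3).
\]
If $z_1$ or $z_2$ is grazing or lies outside $\bar\Om\times\R^3$, we set any function of $\Psi$ equal to zero. The following theorem is the counterpart, for (\ref{Q}), of the main transversality theorem of \cite{KL}.

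\begin{theorem}\label{thm:triple}
For all $R,T,\kappa>0$ there is $C_{R,T,\kappa}$ with the following property. For every bounded Borel function $e\ge0$ on $\R\times\R^6$, every $t$, and every $z\in\bar\Om\times\{|v|\le R\}$,
\begin{multline}\label{triple}
\int_{[0,T]^2}\int_{A_i^R\times A_j^R\times A_k^R}e\big(t-\tau_1-\tau_2,\Psi(z;\tau,a)\big)\dd a\dd\tau\\
\le\kappa\sup e+C_{R,T,\kappa}\sup_s\|e(s)\|_{L^1(\R^6)} .
\end{multline}
\end{theorem}

\begin{proof}
\step1 Fix any $z\in\bar\Om\times\R^3$. Call a flight \textit{regular} if it starts at a non-grazing point, has positive duration, and does not end at a bounce time. We claim that almost every $(\tau,a)$ is of one of two kinds.
\begin{itemize}
\item[(a)] Either $z_1\notin\bar\Om\times\R^3$, or the first flight is regular and $z_2\notin\bar\Om\times\R^3$.
\item[(b)] Both flights are regular and $D_a\Psi$ has rank six.
\end{itemize}

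For almost every parameter, a jump from a given point lands outside $\bar\Om\times\R^3$ or at a non-grazing point. For type $1$ this holds because $a\mapsto v'$ is almost everywhere a submersion. For types $2$ and $3$ it follows from Lemma \ref{lem:geometry}, and for type $4$ it is obvious. By Lemma \ref{lem:flow} and Fubini's theorem, almost every path not of kind (a) has two regular flights.

We follow the space of variations along such a path, discarding a null set of parameters at each stage. Consider any jump and the flight after it. If the jump is not of type $2$, its variations contain $\V$. By Lemma \ref{lem:poly}, the space at the end of the flight is then spanning, for almost every duration. If the jump is of type $2$, that space has dimension at least four. In both cases it is thick.

So the space $W$ before the second jump is thick, and it does not depend on $a_2$. If $j=2$, Lemma \ref{lem:rank}(ii) gives $W^+=\R^6$, and the second flight preserves this. If $j\ne2$, we have just seen that the space after the second flight is spanning. In either case the space before the third jump is spanning. Lemma \ref{lem:rank}(iii) gives (b).

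\step2 Let $(\tau^0,a^0)$ be of kind (a) or (b) for the point $z^0$. We claim that there are neighborhoods $O$ of $z^0$ and $N$ of $(\tau^0,a^0)$ such that
\begin{equation}\label{local}
\int_Ne\big(t-\tau_1-\tau_2,\Psi(z;\tau,a)\big)\dd a\dd\tau\le C_N\sup_s\|e(s)\|_{L^1}
\end{equation}
for all $z\in O\cap(\bar\Om\times\R^3)$.

In case (a), the integrand vanishes near $(z^0,\tau^0,a^0)$, by continuity. In case (b), Lemma \ref{lem:flow} extends $\Psi$ to a $C^1$ map near that point. Choose six local coordinates of $a$ with a nonzero minor. On a small product neighborhood, with all other variables frozen, $\Psi$ is one-to-one in these six coordinates, and its Jacobian is bounded below. Changing variables gives (\ref{local}).

\step3 For fixed $z^0$, choose a compact set of parameters of kind (a) or (b) whose complement in the domain of integration has measure less than $\kappa$. Cover it by finitely many sets $N$, and intersect the corresponding sets $O$. This proves (\ref{triple}) for $z$ near $z^0$. Finitely many such neighborhoods cover $\bar\Om\times\{|v|\le R\}$.
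\end{proof}

\begin{proposition}\label{prop:bootstrap}
For $0\le t\le T$ define
\[
\mathcal Kf(t)=\iint_{\tau_1,\tau_2\ge0,\ \tau_1+\tau_2\le t}KG(\tau_1)KG(\tau_2)Kf(t-\tau_1-\tau_2)\dd\tau_1\dd\tau_2 .
\]
For each $\kappa>0$,
\[
\sup_{t\le T}\|\mathcal Kf(t)\|\le\kappa\sup_{t\le T}\|f(t)\|+C_{T,\kappa}\sup_{t\le T}\|f(t)\|_2 .
\]
\end{proposition}

\begin{proof}
The weight $w$ is constant along flights, the damping factors are bounded by (\ref{damping}), and $K$ is bounded on $X$. Apply (\ref{truncate}) to the three operators $K$, from left to right. At each stage choose the error parameter small compared with the constants produced at the earlier stages. The three errors then total at most $\frac\kappa2\sup\|f\|$.

What remains is a constant times a finite sum of integrals of the form (\ref{triple}), with $R$ the largest of the three radii. Each jump increases the squared speed by at most $R^2$. So we may take $e=w|f|\mathbf 1_{|v|\le2R}$, extended by zero outside $[0,T]$. Then $\|e(s)\|_{L^1}\le C_R\|f(s)\|_2$, and Theorem \ref{thm:triple}, with a sufficiently small parameter, finishes the proof.
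\end{proof}

\section{The linearized problem}

By (\ref{damping}), a source $\mathsf S$ satisfies
\[
\Big\|\int_0^tG(t-s)\mathsf S(s)\dd s\Big\|\le C\sup_{s\le t}\|\mathsf S(s)\|_* .
\]
Since $K$ is bounded on $X$, iteration and Gronwall's inequality give a unique solution of $\p_tf+v\cdot\nabla_xf=Lf+\mathsf S$ with (\ref{specular}) and datum $f_0$. It obeys
\begin{equation}\label{growth}
\|f(t)\|\le Ce^{Ct}\Big(\|f_0\|+\sup_{s\le t}\|\mathsf S(s)\|_*\Big).
\end{equation}
If $f_0\perp\N$ and $\mathsf S\perp\N$, then $f(t)\perp\N$ by Lemma \ref{lem:equilibria}(i). For $\mathsf S=0$ we write $f(t)=U(t)f_0$. The semigroup $U$ preserves the closed subspace $X_0=\{f\in X:f\perp\N\}$.

\begin{proof}[\textbf{Proof of Proposition \ref{prop:H}}]
Put $q=\Pi\bar\varphi$ and $h=f/\mu_E=\varphi+q$. We abbreviate $\varphi_*=\varphi(y,v_*)$ and $\mu_*=\mu(v_*)$. All integrals below converge absolutely, because $|\varphi|\le Ce^{|v|^2/8}$.

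\step1 We rewrite $L$. With $\xi=F/p_1$ we have $gF(x,v)F(y,v_*)=p_2\,\xi(x,v)\xi(y,v_*)$. By (\ref{deltap}), the perturbation $f$ corresponds to $\delta\xi=\zeta_0\mu\varphi$, with $\delta\zeta=\zeta_0\bar\varphi$ and $\zeta_0\,\delta p_1=\rho_Eq$. Therefore
\[
Lf=\sigma^2\mu\iint\rho_2\mu_*(b_-S'-b_+S)\dd\omega\dd v_*-\sigma^2\zeta_0^2\mu\int(v\cdot\omega)\,\delta p_2\dd\omega .
\]
The variation of (\ref{BGY}) is
\begin{equation}\label{gradq}
\nabla(\rho_Eq)=-\sigma^2\int\omega\,\big(\rho_2\,\bar\varphi(y)+\zeta_0^2\,\delta p_2\big)\dd\omega .
\end{equation}
Eliminating $\delta p_2$, we obtain
\begin{equation}\label{Lphi}
\begin{gathered}
Lf=\mu\,v\cdot\nabla(\rho_Eq)+\mathcal L\varphi,\\
\mathcal L\varphi:=\sigma^2\mu\iint\rho_2\mu_*\big\{b_-S'-b_+S+(v\cdot\omega)\varphi_*\big\}\dd\omega\dd v_* .
\end{gathered}
\end{equation}
In particular $\int\mathcal L\varphi\dd v=0$.

\step2 We differentiate $\mathcal H(f)=\iint f^2/\mu_E-\int\rho_fq$. Along trajectories, $\mu_E$ is Lipschitz and does not jump at the bounces. Hence
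\[
\frac12\frac d{dt}\iint\frac{f^2}{\mu_E}=\iint hLf-\frac12\iint\mu h^2\,v\cdot\nabla\rho_E .
\]
In the same way, for every Lipschitz function $\chi$ on $\bar\Om$,
\begin{equation}\label{continuity}
\frac d{dt}\int\rho_f\chi=\iint f\,v\cdot\nabla\chi .
\end{equation}
The map $\rho_f\mapsto q$ is symmetric in $L^2(\dd x)$. By (\ref{gradq}) it is bounded from $L^p$ to $W^{1,p}$ for $p=2,\infty$. The mild formula shows that $f$ is continuous in time for $\|\cdot\|_2$. By symmetry, the increment of $\int\rho_fq$ between times $s$ and $t$ equals
\[
\int\big(q(t)+q(s)\big)\big(\rho_f(t)-\rho_f(s)\big).
\]
So (\ref{continuity}) gives $\frac12\frac d{dt}\int\rho_fq=\iint f\,v\cdot\nabla q$.

Now insert (\ref{Lphi}). The terms with $\nabla q$ cancel, and $\iint q\mathcal L\varphi=0$. Since $hq-\frac12h^2=\frac12(q^2-\varphi^2)$ and $q$ does not depend on $v$, we are left with
\[
\frac12\frac d{dt}\mathcal H=\iint\varphi\mathcal L\varphi-\frac12\iint\mu\varphi^2\,v\cdot\nabla\rho_E .
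\]
By (\ref{BGYE}) this equals
\[
\int\Big\{\varphi(b_-S'-b_+S)+(v\cdot\omega)\varphi\varphi_*+\frac12b\varphi^2\Big\}\dd m .
\]
Averaging with the swap turns the integrand into
\[
\frac12S(b_-S'-b_+S)+\frac14bS^2=\frac12b_-SS'-\frac14b_+S^2-\frac14b_-S^2 .
\]
The collision gives $\int b_+S^2\dd m=\int b_-S'^2\dd m$. Hence $\frac12\frac d{dt}\mathcal H=-\frac14\int b_-(S'-S)^2\dd m$, which is (\ref{H}).

\step3 Suppose now that $f(0)\perp\N$ and that the dissipation vanishes. Then $S'=S$ almost everywhere on $\{b<0\}$, and by the collision also on $\{b>0\}$. A collision exchanges the components of $v$ and $v_*$ along $\omega$. So, for almost every $(t,x,\omega)$ with $y\in\Om$,
\[
\varphi(x,s_*\omega+v^\perp)-\varphi(x,s\omega+v^\perp)=\varphi(y,s_*\omega+v_*^\perp)-\varphi(y,s\omega+v_*^\perp)
\]
for almost all $s,s_*\in\R$ and $v^\perp,v_*^\perp\in\omega^\perp$. The right side does not depend on $v^\perp$. Thus $(\omega\cdot\nabla_v)(\theta\cdot\nabla_v)\varphi(x,\cdot)=0$ in distributions for all $\theta\perp\omega$.

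Pair $\nabla_v^2\varphi(x,\cdot)$ with a test function. By Lemma \ref{lem:geometry}, the resulting symmetric matrix has a set of unit eigenvectors of positive area, so it is scalar. Hence $\nabla_v^2\varphi=\ell I$ for a distribution $\ell$. For $j\ne i$ we have $\p_{v_i}\ell=\p_{v_j}(\p_{v_i}\p_{v_j}\varphi)=0$. We conclude that
\[
\varphi=\alpha(t,x)+\beta(t,x)\cdot v+\gamma(t,x)|v|^2,
\]
with bounded coefficients.

\step4 When $S'=S$, formulas (\ref{Lphi}) and (\ref{BGYE}) give $\mathcal L\varphi=\mu\varphi\,v\cdot\nabla\rho_E+\mu\,r(t,x)$ for some bounded function $r$. Equation (\ref{linear}) becomes
\[
\p_t\varphi+v\cdot\nabla_x\varphi=r/\rho_E-\p_tq .
\]
The right side does not depend on $v$. Comparing powers of $v$, we obtain in distributions
\begin{equation}\label{macro}
\nabla\gamma=0,\qquad \tfrac12(\nabla\beta+\nabla\beta^T)=-\p_t\gamma\,I,\qquad \p_t\beta+\nabla\alpha=0 .
\end{equation}
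A field with zero symmetric gradient is rigid. After mollifying in time, the first two equations therefore show that $\beta(t,x)$ is the sum of $\ell(t)x$ and a rigid field, for almost every $t$.

The mass flux is $\int vf\dd v=\rho_E\beta$. Use (\ref{continuity}), tested in time, with $\chi$ replaced by $\chi\,(1-\mathrm{dist}(x,\p\Om)/\kappa)_+$. Letting $\kappa\to0$ gives $\beta\cdot n=0$ on $\p\Om$. By the divergence theorem $\ell=0$, so $\beta(t)\in\mathcal R$.

Since $f(t)\perp\N$, we get $0=\iint f\,\beta\cdot v=\int\rho_E|\beta|^2$. Thus $\beta=0$, and (\ref{macro}) gives $\nabla\alpha=0$. So $\varphi(t)\in\N$, and $\mathcal H(f(t))=\iint f\varphi=0$ for almost every $t$. By (\ref{equiv}) and continuity in time, $f=0$.
\end{proof}

We use two classical facts from functional analysis. An operator is \textit{strictly singular} if it is bounded below on no infinite-dimensional subspace.
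\begin{itemize}
\item[(F1)] For a finite measure, the inclusion $L^\infty\to L^2$ is strictly singular (Grothendieck \cite{Gr}).
\item[(F2)] If a bounded operator between Banach spaces has closed range and finite-dimensional kernel, then so does its sum with any strictly singular operator (Kato \cite{Ka}).
\end{itemize}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:linear}}]
We work with complex functions and extend $\mathcal H$ as a Hermitian form. The estimates of Section 4 are unchanged.

\step1 Let $f(t)=U(t)f_0$, and write $*$ for convolution in time. Three iterations of the Duhamel formula give
\[
f=Gf_0+G*KGf_0+G*KG*KGf_0+G*\mathcal Kf .
\]
At time $T$, the first three terms have norm at most $C(1+T)^2e^{-\nu_0T}\|f_0\|$. Fix $T$ so that this is at most $\frac14\|f_0\|$.

On $[0,T]$ we have $\|f(t)\|\le C_T\|f_0\|$ by (\ref{growth}). We also have $\|f(t)\|_2\le C\|f_0\|_2$ by (\ref{H}) and (\ref{equiv}). Proposition \ref{prop:bootstrap}, with $\kappa$ small, therefore gives
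\begin{equation}\label{LY}
\|U(T)f_0\|\le\tfrac12\|f_0\|+C\|f_0\|_2 .
\end{equation}

\step2 Suppose that the spectral radius of $U(T)$ on $X_0$ is at least one. Choose a spectral value $\Lambda$ of maximal modulus. It lies on the boundary of the spectrum, so $\Lambda-U(T)$ is not bounded below on $X_0$. By (\ref{LY}),
\[
\tfrac12\|f\|\le\|(\Lambda-U(T))f\|+C\|f\|_2 .
\]
Thus $f\mapsto((\Lambda-U(T))f,\,f)$ is bounded below from $X_0$ to $X_0\times L^2(\mu^{-1})$.

The measure $w^{-2}\mu^{-1}\dd x\dd v$ is finite, so $f\mapsto(0,f)$ is strictly singular by (F1). By (F2), the operator $\Lambda-U(T)$ has closed range. Since it is not bounded below, it is not injective. Hence there is $f_0\in X_0$ with $f_0\ne0$ and $U(T)f_0=\Lambda f_0$.

\step3 Now $\mathcal H(U(T)f_0)=|\Lambda|^2\mathcal H(f_0)\ge\mathcal H(f_0)$. By (\ref{H}), neither the real nor the imaginary part of the solution dissipates on $[0,T]$. Both parts belong to $X_0$, so Proposition \ref{prop:H} gives $f_0=0$. This is a contradiction.

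The spectral radius is therefore less than one. Together with (\ref{growth}), this proves the theorem.
\end{proof}

\section{The nonlinear problem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
\step1 We first treat a linear problem with a source. By Theorem \ref{thm:linear}, there is $T_1$ such that $U(T_1)$ has norm at most $\frac12$ on $X_0$. Define $\lambda$ by $e^{\lambda T_1}=\frac32$.

Let $h$ solve $\p_th+v\cdot\nabla_xh=Lh+\mathsf S$ with (\ref{specular}), where $h(0)\in X_0$ and $\mathsf S\perp\N$. Then $h(t)\in X_0$ for all $t$, and (\ref{growth}) gives
\[
\|h(t+T_1)\|\le\tfrac12\|h(t)\|+C\sup_{t\le s\le t+T_1}\|\mathsf S(s)\|_* .
\]
We iterate this inequality and use (\ref{growth}) between the multiples of $T_1$. With $C_1$ independent of $T$, we obtain
\begin{equation}\label{source}
\sup_{t\le T}e^{\lambda t}\|h(t)\|\le C_1\Big(\|h(0)\|+\sup_{t\le T}e^{\lambda t}\|\mathsf S(t)\|_*\Big).
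\end{equation}

\step2 Take $\psi$ from Lemma \ref{lem:equilibria}(iii). Put $f_\infty=\mu_\psi-\mu_E$ and $h_0=F_0-\mu_\psi$. Then $h_0\in X_0$ and $\|f_\infty\|+\|h_0\|\le C\varepsilon$. Since $\mu_\psi$ is stationary, $F=\mu_\psi+h$ solves (\ref{enskog}) exactly when
\[
\p_th+v\cdot\nabla_xh=Lh+\mathsf S(h),\qquad \mathsf S(h)=\Gamma(f_\infty+h)-\Gamma(f_\infty).
\]
We have $\mathsf S(0)=0$ and $\mathsf S(h)\perp\N$. Consider the ball $\sup_te^{\lambda t}\|h(t)\|\le2C_1\|h_0\|$. On it, (\ref{Gamma}) gives
\[
\|\mathsf S(h_1)-\mathsf S(h_2)\|_*\le C\varepsilon\|h_1-h_2\| .
\]
By (\ref{source}), for small $\varepsilon_0$, solving the linear problem with source $\mathsf S(h)$ and datum $h_0$ is a contraction of this ball. The fixed point gives a global solution, the conservation laws, and (\ref{decay}).

\step3 Let $\mu_E+f_1$ and $\mu_E+f_2$ be solutions with the same datum and with $\|f_i(t)\|\le\varepsilon_1$. Their difference has datum zero and source $\Gamma(f_1)-\Gamma(f_2)\perp\N$. By (\ref{Gamma}) and (\ref{source}), it vanishes if $\varepsilon_1$ is small. We fix such an $\varepsilon_1$, and decrease $\varepsilon_0$ so that the solution of Step 2 belongs to this class.

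\step4 It remains to prove that $F\ge0$. Write $Q(F)=Q_+-\nu_FF$, where $Q_+$ is the first term of (\ref{Q}). Then $|\nu_F-\nu|\le C\varepsilon\vv$. By Lemma \ref{lem:damping}, for small $\varepsilon_0$, the damping factor of $\nu_F$ over a time $\tau$ is at most $Ce^{-\nu_0\vv\tau/2}$.

Let $F_-$ be the negative part of $F$. We have $0<g\le C$ and $|F|\le C\mu+C\varepsilon w^{-1}$. The negative part of $F(x,v')F(y,v_*')$ is at most
\[
F_-(x,v')\,|F(y,v_*')|+|F(x,v')|\,F_-(y,v_*').
\]
Using Lemma \ref{lem:K} for the terms containing $\mu$, we obtain
\[
w\,(Q_+)_-\le C(1+\varepsilon\vv)\|F_-\| .
\]
If $F(t_0)\ge0$, the Duhamel formula now gives
\[
\sup_{[t_0,t_0+\tau]}\|F_-\|\le C(\tau+\varepsilon)\sup_{[t_0,t_0+\tau]}\|F_-\| .
\]
For small $\varepsilon_0$ and a small fixed $\tau$, it follows that $F\ge0$ on $[t_0,t_0+\tau]$. Induction from $t_0=0$ completes the proof.
\end{proof}

\end{document}
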